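\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fv}{\mathfrak v}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\eu}{\mathbf e}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\ad}{\operatorname{ad}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{corol}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\title{\bf Inhomogeneous $\SL(2,\cc)$-structures from affine motion groups}
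\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct compact complex manifolds of dimension $9$, $15$ and every odd dimension $n\geq 21$ which carry holomorphic $\SL(2,\cc)$-structures, none of them locally homogeneous on any open set. This disproves a conjecture of Biswas and Dumitrescu.

The manifolds are deformations of complex solvmanifolds defined by semidirect products $\fg\oplus_\rho\fv$. The representation $\rho$ is built from the units of a cubic and a quadratic field, and the deformation from a Weierstrass equation. The resulting tangent bundle is a sum of consecutive powers of one line bundle.

As an application, the same conclusion holds for $H$-structures for all but finitely many connected irreducible subgroups $H\subset\SO(n,\cc)$, $n\geq3$.
\end{abstract}

\maketitle

\section{Introduction}

A holomorphic $\SL(2,\cc)$-structure on a complex manifold $X$ of dimension $n$ is a reduction of the frame bundle to $\SL(2,\cc)$, acting on $\cc^n$ by its irreducible representation. It amounts to an isomorphism
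\[ TX\cong S^{n-1}\mathcal E, \]
where $\mathcal E$ is a holomorphic vector bundle of rank two with trivialized determinant (cf. [\ref{gl2}]). For odd $n$ the representation is orthogonal, so the structure determines a holomorphic Riemannian metric. For $n=3$ it is essentially the same thing as such a metric.

The classical compact examples are of two kinds:
\begin{itemize}
\item quotients of complex Lie groups by lattices, whose tangent bundle is trivial (cf. [\ref{wang}]);
\item the deformations of $\SL(2,\cc)/\Gamma$ constructed by Ghys in [\ref{ghys}].
\end{itemize}
All of these are locally homogeneous, and there are several general results in the same direction. A compact K\"ahler manifold with a holomorphic Riemannian metric is covered by a torus [\ref{iko}]. Dumitrescu proved in [\ref{dum}] that on a compact threefold with such a metric every holomorphic geometric structure of affine type is locally homogeneous. Dumitrescu and Zeghib then showed that a finite cover has a metric of constant curvature [\ref{dz}]. In any dimension, Biswas and Dumitrescu obtained local homogeneity when the canonical bundle is trivial and $TX$ is polystable for some Gauduchon metric [\ref{bd1}]. They also proved that a holomorphic Riemannian metric forces the fundamental group to be infinite [\ref{bd2}].

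In [\ref{sur}, Section 6] Biswas and Dumitrescu conjectured that \emph{every $\SL(2,\cc)$-structure on a compact complex manifold of odd dimension is locally homogeneous}. This is the special case of their conjecture on holomorphic Riemannian metrics in which the structure group is reduced to a three-dimensional irreducible subgroup. We show that it is false in dimensions $9$, $15$ and all odd $n\geq21$. On our manifolds the failure cannot be repaired by choosing another structure or by passing to an open subset.

Our construction resembles that of Barberis and Dotti [\ref{bado}], who extend a complex structure from a Lie algebra $\fg$ to a semidirect product $\fg\oplus_\rho\fv$ by a suitable module. We use the freedom in $\rho$ to prescribe the tangent bundle of a compact quotient. The reduction to $\SL(2,\cc)$ is a severe constraint here. If $\mathcal E=\mathcal L\oplus\mathcal L^{-1}$ with $\mathcal L$ of infinite order, the summands of $S^{n-1}\mathcal E$ are pairwise non-isomorphic, so there is room for only one trivial summand. The semidirect products produce an indecomposable extension of trivial bundles, together with further trivial summands, and these have to be removed.

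In Section 3 we do this by deforming the complex structure along the translation part of the group. We obtain manifolds $\pi:X\to E$, fibred over an elliptic curve, with $TX\cong\bigoplus_{j=-m}^m\pi^*M^j$ for an ample line bundle $M$.

In Section 4 we prove that the same deformation prevents local homogeneity. This gives our main result, Theorem \ref{main}, and its extension to other irreducible structure groups.

\section{Preliminaries}

All tensors and vector fields are holomorphic. For a closed complex subgroup $H\subset\mathrm{GL}(n,\cc)$, an $H$-structure is a holomorphic reduction of the frame bundle to $H$. It is \emph{locally homogeneous} on an open set if the local vector fields preserving it span the tangent space at each point of that set. If $H\subset\SO(n,\cc)$, these fields are Killing fields of the associated metric.

Suppose that a homomorphism $\cc^*\to H$ has weights $j_1,\dots,j_n$ on $\cc^n$. Extension of the structure group shows that
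\begin{equation}\label{red}
TX\cong\mathcal L^{j_1}\oplus\dots\oplus\mathcal L^{j_n}\quad\Longrightarrow\quad X\text{ has an $H$-structure}.
\end{equation}

We quote two classical theorems.
\begin{itemize}
\item (Nomizu [\ref{nom}], see also [\ref{am}].) On a simply connected complex manifold with a holomorphic Riemannian metric, every germ of a Killing field extends to a global one. The Killing fields form a finite dimensional Lie algebra.
\item (Rosenlicht [\ref{ros}].) A connected algebraic group acting on an irreducible variety has either a dense open orbit or a non-constant invariant rational function.
\end{itemize}

Let $g$ be a holomorphic Riemannian metric on a simply connected manifold, with Killing algebra $\fk$. For each point $x$ define $q_x\in S^2\fk^*$ by $q_x(\xi,\xi')=g(\xi(x),\xi'(x))$. The map $q$ is holomorphic, and $q_{f(x)}=f_*\cdot q_x$ for every isometry $f$. If $x(t)$ is the integral curve of $\xi\in\fk$ through $x$ and $\theta$ is a $\fk$-invariant covariant tensor, then for $\xi_1,\dots,\xi_k\in\fk$ and small $t$
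\begin{equation}\label{flow}
\theta_{x(t)}(\xi_1,\dots,\xi_k)=\theta_x(e^{t\ad\xi}\xi_1,\dots,e^{t\ad\xi}\xi_k).
\end{equation}
Indeed, as elements of $(\fk^*)^{\otimes k}$ both sides solve the same linear differential equation. The right hand side is an entire function of $t$ of exponential type.

The next two lemmas will be needed in Section 4.

\begin{lem}\label{der}
Assume that $\fk$ spans the tangent space at $x$. If $D$ is a derivation of $\fk$ with $D\cdot q_x=0$, then $D=\ad h$ for some $h\in\fk$ vanishing at $x$.
\end{lem}

\begin{proof}
The isotropy algebra $\fh$ at $x$ is the radical of $q_x$, so $D\fh\subset\fh$. The pairs $(\fk,\fh)$ and $(\fk\rtimes\cc D,\ \fh\oplus\cc D)$ define the same local homogeneous space, namely a neighbourhood of $x$. Hence there is a vector field $h$ near $x$ with $h(x)=0$ and $[h,\xi]=D\xi$ for $\xi\in\fk$. The tensor $\mathcal L_hg$ is $\fk$-invariant because $[h,\fk]\subset\fk$. It vanishes at $x$ because $D\cdot q_x=0$. Thus it vanishes near $x$, and $h\in\fk$ by Nomizu's theorem.
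\end{proof}

\begin{lem}\label{growth}
Let $f$ be a non-constant elliptic function and $\zeta$ a non-constant entire function. Then $f\circ\zeta$ is not a quotient of two entire functions of exponential type.
\end{lem}

\begin{proof}
Write $f=f_0/f_1$, where $f_0,f_1$ are theta functions without common zeros such that $(|f_0|^2+|f_1|^2)e^{-c|z|^2}$ is periodic for some $c>0$. If $f\circ\zeta=a/b$ with $a,b$ entire, then $a=k\cdot(f_0\circ\zeta)$ and $b=k\cdot(f_1\circ\zeta)$ for an entire function $k\not\equiv0$. Therefore
\[ \log(|a|^2+|b|^2)\geq 2\log|k|+c|\zeta|^2-C. \]
Take means over the circle $|t|=r\geq1$. The mean of $\log|k|$ is bounded below by subharmonicity, and the mean of $|\zeta|^2$ is at least $c'r^2$ with $c'>0$. So the left hand side cannot be bounded above by a multiple of $r$.
\end{proof}

\section{Tangent bundles of quotients by affine motion groups}

Fix an elliptic curve $E$ with origin $o$ and coordinate $z$, and an integer $s\geq1$. Set
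\[ L=\cO(2s\cdot o),\qquad M=L^2 . \]
Let $\Sigma\to E$ be the principal $\cc^*$-bundle $M^{-1}\setminus0$, with Euler field $\eu$. Sections of $M^k$ are the functions on $\Sigma$ that are homogeneous of degree $k$. Let $\cA=T\Sigma/\cc^*$ be the Atiyah bundle [\ref{at}], whose sections are the invariant vector fields on $\Sigma$. It is a non-split extension of $TE\cong\cO$ by $\cO\eu$.

\subsection{Semidirect products with prescribed weights}

We form lattices from units of number fields, as in [\ref{nak}] and [\ref{ot}].

Let $K$ be a cyclic cubic field, viewed inside $\rr$, and let $\gamma$ generate its Galois group. Put
\[ \TT_3=\{t\in(\cc^*)^3:\ t_0t_1t_2=1\},\qquad\lambda_3(a)=(a,a^{-1},1)\quad(a\in\cc^*). \]
By Dirichlet's theorem, the totally positive units of $K$, embedded by $\varepsilon\mapsto(\varepsilon,\gamma\varepsilon,\gamma^2\varepsilon)$, form a cocompact lattice $U_3\subset\TT_3$.

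Given integers with $k_0+k_1+k_2=0$, let $\chi(t_0,t_1,t_2)=t_1^{-k_0}t_2^{k_1}$ and let $\TT_3$ act on $\cc^3$ by
\[ \rho(t)=\operatorname{diag}\bigl(\chi(t_0,t_1,t_2),\ \chi(t_1,t_2,t_0),\ \chi(t_2,t_0,t_1)\bigr). \]
Then $\det\rho=1$ and $\rho(\lambda_3(a))=\operatorname{diag}(a^{k_0},a^{k_1},a^{k_2})$. An element $t\in U_3$ acts on $K\otimes_\qq\cc=\cc^3$ as multiplication by the unit $\chi(t)$. It therefore preserves the lattice $\cO_K\otimes\zz[i]$.

In the same way, let $\TT_2=\cc^*$, $\lambda_2=\mathrm{id}$, and let $U_2$ be generated by $(3+\sqrt5)/2$. For an integer $k$, the module $\operatorname{diag}(t^{k},t^{-k})$ contains the $U_2$-invariant lattice $\cO_{\qq(\sqrt5)}\otimes\zz[i]$. We also allow the trivial module $\cc\supset\zz[i]$.

Taking direct sums, we arrive at the following statement.

\begin{prop}\label{groups}
Consider a finite list of triples of integers with sum zero, pairs $(k,-k)$, and zeros. Let $(\TT,\lambda)=(\TT_3\times\TT_2,(\lambda_3,\lambda_2))$ if the list contains pairs, and $(\TT,\lambda)=(\TT_3,\lambda_3)$ otherwise. There is a diagonal representation $\rho$ of $\TT$ on a complex vector space $V$ such that
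\begin{enumerate}
\item the weights of $\rho\circ\lambda$ are the entries of the list;
\item the affine motion group $G=\TT\ltimes_\rho V$ is unimodular and has a cocompact lattice $\Lambda$.
\end{enumerate}
\end{prop}

We denote by $u_j$ the coordinates on $V$, by $\chi_j$ the corresponding characters of $\TT$, and by $k_j$ their weights, so that $\chi_j(\lambda(a))=a^{k_j}$.

\subsection{The manifolds and their deformations}

Let $B=\Sigma\times_\lambda\TT$ be the principal $\TT$-bundle induced from $\Sigma$. Restriction to $\Sigma\subset B$ identifies the functions on $B$ that transform by $\chi_j$ with the sections of $M^{k_j}$.

Choose \v Cech $1$-cocycles $\eta^j=(\eta^j_{\alpha\beta})$ with values in $M^{k_j}$, relative to an open cover $\{E_\alpha\}$ of $E$. Glue the pieces $B|_{E_\alpha}\times V$ by
\[ u_j^\beta=u_j^\alpha+\eta^j_{\alpha\beta}(y),\qquad y\in B|_{E_\alpha\cap E_\beta}. \]
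The action $(t,v)\cdot(y,u)=(ty,\rho(t)u+v)$ is compatible with the gluing, so we obtain a principal $G$-bundle $P\to E$. We set
\[ X=\Lambda\backslash P,\qquad\pi:X\to E . \]
This is a compact complex manifold, and $\pi$ has connected fibres.

\begin{rem}
For $\eta=0$ this is the construction of [\ref{bado}, Proposition 3.3] in the case of a complex linear action. The universal cover of $B$ is the product of the real Heisenberg group and a vector group, with a left invariant complex structure $J$. Its Lie algebra $\fg$ acts on $\fv=V$ through $\rho(|t|)$, the Heisenberg factor acting trivially. Then $X$ is a solvmanifold with Lie algebra $\fg\oplus_\rho\fv$ and complex structure $(x,v)\mapsto(Jx,iv)$. Scaling $\eta$ exhibits every $X$ as a deformation of this solvmanifold.
\end{rem}

We have $TX=\pi^*\cT$, where $\cT=TP/G$ is the vector bundle on $E$ whose sections are the $G$-invariant vector fields on $P$. Choose a complement $\ft'$ to the line $d\lambda(\cc)$ in the Lie algebra of $\TT$. Then $TB/\TT=\cA\oplus(\ft'\otimes\cO)$. Over $E_\alpha$, a section of $\cT$ has the form
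\[ Y+h+\sum_jf_j^\alpha\,\partial_{u_j}, \]
with $Y$, $h$ and $f_j^\alpha$ sections of $\cA$, $\ft'\otimes\cO$ and $M^{k_j}$. Differentiating the gluing maps gives
\begin{equation}\label{glue}
f_j^\beta=f_j^\alpha+Y(\eta^j_{\alpha\beta})+d\chi_j(h)\,\eta^j_{\alpha\beta}.
\end{equation}
For $\eta=0$ the bundle $\cT$ has $\cA$ as a direct summand. The next subsection shows how to absorb it.

\subsection{A cocycle from the Weierstrass equation}

For a cocycle $\eta$ with values in $M^k$, let $\cQ(\eta)$ be the extension of $\cA$ by $M^k$ whose local sections are pairs $(Y,f^\alpha)$, glued by $f^\beta=f^\alpha+Y(\eta_{\alpha\beta})$.

\begin{lem}\label{weier}
There is a cocycle $\eta$ with values in $M^{-6s}$ such that
\[ \cQ(\eta)\cong M^{-s}\oplus M^{-2s}\oplus M^{-3s}. \]
\end{lem}

\begin{proof}
Let $M_0=\cO(o)$ and $\Sigma_0=M_0^{-1}\setminus0$. The pull-back of $M_0$ under multiplication by $2s$ is $\cO(4s^2\cdot o)=M^s$. This isogeny therefore lifts to a local biholomorphism $\Sigma\to\Sigma_0$ that is homogeneous of degree $s$. Invariant vector fields correspond under this map, so it suffices to prove the statement with $(M_0,\Sigma_0,1)$ in place of $(M,\Sigma,s)$ and pull back.

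The sections $1,\wp,\wp'$ identify $\Sigma_0$ with the smooth surface $\{F=0\}\setminus\{0\}$ in $\cc^3$, where
\[ F=x_3^2-4x_2^3+g_2x_1^4x_2+g_3x_1^6,\qquad\deg x_l=l . \]
Let $\sigma$ be the symplectic form on $\Sigma_0$ defined by $dF\wedge\sigma=dx_1\wedge dx_2\wedge dx_3$. It is $\cc^*$-invariant, since $1+2+3=6$.

On the open set where $\partial F/\partial x_\alpha\neq0$ consider the vector field
\[ \mu_\alpha=(\partial F/\partial x_\alpha)^{-1}\,\partial/\partial x_\alpha . \]
It has degree $-6$ and satisfies $\mu_\alpha(F)=1$. Its divergence $\kappa_\alpha$ with respect to $dx_1\wedge dx_2\wedge dx_3$ also has degree $-6$. The difference $\mu_\beta-\mu_\alpha$ annihilates $F$, so it is tangent to $\Sigma_0$ and its $\sigma$-divergence is $\kappa_\beta-\kappa_\alpha$. For a function $\kappa$ of degree $-6$, the $\sigma$-divergence of $\kappa\eu$ is $-6\kappa$. Hence, if we define along $\Sigma_0$
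\[ \nu_\alpha=\mu_\alpha+\tfrac16\kappa_\alpha\eu,\qquad Y_{\alpha\beta}=\nu_\beta-\nu_\alpha, \]
then $Y_{\alpha\beta}$ is tangent to $\Sigma_0$ and divergence free. Thus $\iota_{Y_{\alpha\beta}}\sigma$ is a closed $1$-form of degree $-6$, and Cartan's formula gives
\[ \iota_{Y_{\alpha\beta}}\sigma=-d\eta_{\alpha\beta},\qquad\eta_{\alpha\beta}=\tfrac16\,\sigma(Y_{\alpha\beta},\eu). \]
The functions $\eta_{\alpha\beta}$ form a cocycle with values in $M_0^{-6}$.

The $\cc^*$-invariant sections $\theta=\sum_l\theta_l\,dx_l$ of $T^*\cc^3|_{\Sigma_0}$ are the sections of $M_0^{-1}\oplus M_0^{-2}\oplus M_0^{-3}$. To such a section associate the pair $(Y,f^\alpha)$ given by
\[ \iota_Y\sigma=\theta|_{T\Sigma_0},\qquad f^\alpha=\theta(\nu_\alpha). \]
On each open set this is an isomorphism, because $\nu_\alpha$ is transverse to $\Sigma_0$. On overlaps,
\[ f^\beta-f^\alpha=\theta(Y_{\alpha\beta})=\sigma(Y,Y_{\alpha\beta})=Y(\eta_{\alpha\beta}), \]
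which is the gluing of $\cQ(\eta)$.
\end{proof}

\subsection{Tangent bundles with consecutive weights}

We call a finite multiset $W$ of integers \emph{admissible} in the following three cases:
\begin{enumerate}
\item[(a)] $W=\{-4,-3,\dots,4\}$;
\item[(b)] $W=\{-7,-6,\dots,7\}$;
\item[(c)] $W=-W$, and $W$ contains $\{-10,-9,\dots,10\}$.
\end{enumerate}

\begin{teo}\label{tangent}
Let $W$ be admissible. The integer $s$, the list in Proposition \ref{groups} and the cocycles $\eta^j$ can be chosen so that
\[ \cT\cong\bigoplus_{j\in W}M^j \]
and the natural map $\cT\to TE$ factors through a direct sum of line bundles of negative degree.
\end{teo}

\begin{proof}
In each case the list will start with a triple whose first entry is $k_1=-6s$. We take $\eta^1$ from Lemma \ref{weier} and write $\cQ=\cQ(\eta^1)$. We also fix a non-zero $h_0$ in the Lie algebra of $\TT_3$ with $d\chi_1(h_0)=0$. Since $k_1\neq0$, this vector is not tangent to $\lambda_3$.

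In cases (a) and (b) we use the lists
\begin{align*}
&\text{(a)}\quad s=1: &&(-6,2,4),\ (1,3,-4);\\
&\text{(b)}\quad s=2: &&(-12,5,7),\ (-1,-3,4),\ (-5,2,3),\ (-7,1,6).
\end{align*}
Let $\eta^j=0$ for $j\neq1$ and $\ft'=\cc h_0$. By \eqref{glue},
\[ \cT=\cQ\oplus\cO h_0\oplus\bigoplus_{j\neq1}M^{k_j}. \]
The effect on the list is to replace the entry $-6s$ by $-s,-2s,-3s$ and to add one zero. In both cases this gives $W$.

In case (c) take $s=3$ and begin with the list
\begin{gather*}
(-18,8,10),\quad(-8,2,6),\quad(-10,1,9),\\
(-3,3),\quad(-4,4),\quad(-5,5),\quad(-7,7).
\end{gather*}
The multiset $W\setminus\{-10,\dots,10\}$ consists of pairs $(k,-k)$ and zeros, which we append. Number the coordinates so that $k_2=-3$ is the first entry of the pair $(-3,3)$.

Choose sections of $M$ and $M^2$ without common zeros. They define the Koszul sequence
\begin{equation}\label{koszul}
0\to M^{-3}\to M^{-1}\oplus M^{-2}\to\cO\to0 .
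\end{equation}
Let $\eta^2$ be a cocycle representing this extension, and let $\eta^j=0$ for $j\neq1,2$. Let $h_2$ be the element of the Lie algebra of $\TT_2$ with $d\chi_2(h_2)=1$, and take $\ft'=\cc h_0\oplus\cc h_2$. As $d\chi_1(h_2)=d\chi_2(h_0)=0$, equation \eqref{glue} gives
\[ \cT=\cT'\oplus\cO h_0\oplus\bigoplus_{j\neq1,2}M^{k_j}. \]
Here $\cT'$ consists of the fields $Y+ch_2+f_1\partial_{u_1}+f_2\partial_{u_2}$. Those with $Y=0$ and $f_1=0$ form a subbundle $\cF$, which is the extension \eqref{koszul}. The quotient $\cT'/\cF$ is $\cQ$. Thus
\[ \cF\cong M^{-1}\oplus M^{-2},\qquad\cQ\cong M^{-3}\oplus M^{-6}\oplus M^{-9}. \]
Since $\cQ^*\otimes\cF$ is a sum of line bundles of positive degree on an elliptic curve, $H^1(E,\cQ^*\otimes\cF)=0$. Hence $\cT'\cong\cF\oplus\cQ$.

This time $-18$ has been replaced by $-3,-6,-9$, the entry $-3$ by $-1,-2$, and one zero has been added. The initial part of the list now yields each of $-10,\dots,10$ exactly once, so the whole list yields $W$.

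In all three cases $\cT\to TE$ factors through the quotient $\cQ$.
\end{proof}

\section{Killing fields and local homogeneity}

We show that the last property in Theorem \ref{tangent} is incompatible with local homogeneity. The use of Rosenlicht's theorem to produce either Killing fields or meromorphic invariants goes back to Gromov [\ref{gro}] and, in the holomorphic setting, to Dumitrescu [\ref{dum0}]. Here it is combined with the growth estimate of Lemma \ref{growth}.

\begin{teo}\label{inhom}
Let $X=\Lambda\backslash P$ be as in Section 3, and assume that $\cT\to TE$ factors through a direct sum $\cQ$ of line bundles of negative degree. Then no holomorphic Riemannian metric on $X$ is locally homogeneous on a non-empty open set.
\end{teo}

\begin{proof}
Let $g$ be a holomorphic Riemannian metric on $X$, and let $n=\dim X$. The fibres of $\pi$ are compact and connected, so
\[ H^0(X,S^2T^*X)=H^0(E,S^2\cT^*). \]
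This means that the lift of $g$ to $P$ is $G$-invariant.

Let $\widetilde P$ be the universal cover of $P$ and $\Gamma=\pi_1(P)$. The function $z:\widetilde P\to\cc$ is a principal bundle for the universal cover $\widetilde G$ of $G$. The actions of $\widetilde G$ and $\Gamma$ commute, and there is an exact sequence
\[ 1\to\pi_1(G)\to\Gamma\to\pi_1(E)\to1 . \]
Let $\fk$ be the Killing algebra of $\widetilde P$. It contains the algebra $\fr$ of fundamental vector fields of $\widetilde G$. We first establish two facts.

\smallskip
\noindent(i) \emph{If $\xi\in\fk$ commutes with $\fr$, then $dz(\xi)=0$.}

The centralizer $\fc$ of $\fr$ in $\fk$ consists of $\widetilde G$-invariant fields, so $\Gamma$ acts on it through $\pi_1(E)$. Evaluation defines a bundle map from the associated flat bundle on $E$ to $\cT$. Since $\pi_1(E)$ is abelian, this flat bundle is filtered by line bundles of degree zero. It therefore has no non-zero map to $\cQ$, and its image in $TE$ is zero.

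\smallskip
\noindent(ii) \emph{If $x(t)$ is a local integral curve of $\xi\in\fk$, then $z(x(t))$ extends to an entire function of $t$.}

Let $\mathrm{vol}$ be a holomorphic volume form of $g$ on $\widetilde P$, and let $\xi_1,\dots,\xi_{n-1}$ be a basis of $\fr$. The $1$-form $\mathrm{vol}(\xi_1,\dots,\xi_{n-1},\cdot)$ is nowhere zero and annihilates $\fr$. It is $\widetilde G$-invariant because $G$ is unimodular, so it equals $c(z)\,dz$. It is $\Gamma$-invariant up to sign, so $c$ is a non-zero constant. Hence
\[ \frac{d}{dt}\,z(x(t))=c^{-1}\,\mathrm{vol}_{x(t)}(\xi_1,\dots,\xi_{n-1},\xi), \]
and (ii) follows from \eqref{flow}.

\smallskip
Now suppose that $g$ is locally homogeneous on some non-empty open set. By Nomizu's theorem, $\fk$ spans the tangent space at some point. By analyticity it does so on a dense open set $\Omega\subset\widetilde P$.

Consider the algebraic group of automorphisms of $\fk$ that preserve $\fr$ and act on it by an element of $\mathrm{Ad}(G)$, and let $N$ be its identity component. The image of $\widetilde G$ in $\mathrm{Aut}(\fk)$ lies in $N$. Since $\Gamma$ fixes $\fr$ pointwise, so does the image of a subgroup $\Gamma_0\subset\Gamma$ of finite index. Let $Z$ be the Zariski closure of $N\cdot q(\widetilde P)$ in $S^2\fk^*$. It is irreducible, being the closure of the holomorphic image of the connected manifold $N\times\widetilde P$. Every non-empty $N$-invariant Zariski open subset of $Z$ meets $q(\widetilde P)$, and hence also $q(\Omega)$. By Rosenlicht's theorem there are two cases.

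\smallskip
Assume first that $N$ has a dense open orbit in $Z$. Choose $x\in\Omega$ with $q_x$ in this orbit, and $\xi\in\fk$ with $dz(\xi(x))\neq0$. By \eqref{flow}, $(\ad\xi)\cdot q_x$ is tangent to the orbit. It thus equals $\delta\cdot q_x$ for some $\delta$ in the Lie algebra of $N$. Lemma \ref{der} gives $\delta-\ad\xi=\ad h$ with $h\in\fk$ and $h(x)=0$. By the definition of $N$, there is $\xi_0\in\fr$ such that $\delta=\ad\xi_0$ on $\fr$. Then $\xi+h-\xi_0$ commutes with $\fr$, while
\[ dz\bigl((\xi+h-\xi_0)(x)\bigr)=dz(\xi(x))\neq0 . \]
This contradicts (i).

\smallskip
Assume next that $Z$ has a non-constant $N$-invariant rational function $R$. Choose $x\in\Omega$ such that $R$ is regular at $q_x$, and write $R=R_0/R_1$ with polynomials $R_0,R_1$ and $R_1(q_x)\neq0$. The meromorphic function $R\circ q$ on $\widetilde P$ is invariant under $\widetilde G$ and $\Gamma_0$. It is therefore of the form $f(z)$, where $f$ is elliptic with respect to a subgroup of finite index in $\pi_1(E)$. Moreover $f$ is non-constant, because $N\cdot q(\widetilde P)$ is dense in $Z$.

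Take $\xi\in\fk$ with $dz(\xi(x))\neq0$, and let $x(t)$ be its integral curve through $x$. By (ii), $z(x(t))$ extends to a non-constant entire function $\zeta$. For small $t$,
\[ f(\zeta(t))=\frac{R_0(q_{x(t)})}{R_1(q_{x(t)})}. \]
By \eqref{flow}, the numerator and denominator extend to entire functions of exponential type. The identity then holds on all of $\cc$, which contradicts Lemma \ref{growth}.
\end{proof}

We can now prove the main result.

\begin{teo}\label{main}
Let $n=9$, $n=15$, or let $n\geq21$ be odd. There is a compact complex manifold of dimension $n$ which admits holomorphic $\SL(2,\cc)$-structures, and on which no such structure is locally homogeneous on a non-empty open set.
\end{teo}

\begin{proof}
Write $n=2m+1$. The set $W=\{-m,\dots,m\}$ is admissible, so Theorem \ref{tangent} provides a compact manifold $X$ with
\[ TX\cong\bigoplus_{j=-m}^m\pi^*L^{2j}\cong S^{2m}\bigl(\pi^*L\oplus\pi^*L^{-1}\bigr). \]
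This is an $\SL(2,\cc)$-structure. The irreducible representation of dimension $2m+1$ is orthogonal. Hence an $\SL(2,\cc)$-structure that is locally homogeneous on an open set induces a metric with the same property, and this is excluded by Theorem \ref{inhom}.
\end{proof}

The same manifolds serve for almost all irreducible orthogonal structure groups.

\begin{corol}\label{irr}
With finitely many exceptions up to equivalence, every connected complex subgroup $H\subset\SO(n,\cc)$, $n\geq3$, acting irreducibly on $\cc^n$ has the following property. There is a compact complex $n$-manifold which admits holomorphic $H$-structures, none of them locally homogeneous on a non-empty open set.
\end{corol}

\begin{proof}
By irreducibility $H$ is reductive with scalar centre, so it is semisimple. Let $\mu$ be the highest weight of $\cc^n$ and put
\[ \ell=\sum_{\alpha>0}\langle\mu,\alpha^\vee\rangle . \]
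Restrict $\cc^n$ to a principal homomorphism $\SL(2,\cc)\to H$. The highest weight of the restriction is $\ell$, it has multiplicity one, and all weights are congruent to $\ell$ modulo $2$. The summand $S^\ell\cc^2$ occurs exactly once, so the invariant symmetric form is non-degenerate on it. Therefore $\ell$ is even.

If $\ell\geq20$, the multiset $W$ of halves of the weights is admissible of type (c). Theorem \ref{tangent} and \eqref{red}, with $\mathcal L=\pi^*L$, give a manifold with an $H$-structure. Theorem \ref{inhom} applies to the metric of any such structure.

It remains to see that $\ell<20$ leaves finitely many cases. In each simple factor of $H$, some simple coroot pairs positively with $\mu$. If the factor has rank $r$, this coroot occurs in at least $r$ positive coroots, namely the sums along the paths that start from it in the Dynkin diagram. Thus the rank of $H$ and all the coordinates of $\mu$ are at most $\ell$.
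\end{proof}

\begin{rem}
In dimension $3$ the conjecture is true by [\ref{dum}]. The odd dimensions which Theorem \ref{main} does not decide are $5$, $7$, $11$, $13$, $17$ and $19$.
\end{rem}

\section*{References}
\begin{small}
\begin{enumerate}
\item A. M. Amores, {\it Vector fields of a finite type $G$-structure}, J. Differential Geom. {\bf 14} (1979), 1--6. \label{am}
\item M. F. Atiyah, {\it Complex analytic connections in fibre bundles}, Trans. Amer. Math. Soc. {\bf 85} (1957), 181--207. \label{at}
\item M. L. Barberis and I. G. Dotti, {\it Complex structures on affine motion groups}, Quart. J. Math. {\bf 55} (2004), 375--389. \label{bado}
\item I. Biswas and S. Dumitrescu, {\it Holomorphic affine connections on non-K\"ahler manifolds}, Internat. J. Math. {\bf 27} (2016); arXiv:1602.04677. \label{bd1}
\item I. Biswas and S. Dumitrescu, {\it Holomorphic Riemannian metric and the fundamental group}, arXiv:1804.03014. \label{bd2}
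\item I. Biswas and S. Dumitrescu, {\it Holomorphic $\mathrm{GL}_2(\cc)$-geometry on compact complex manifolds}, Manuscripta Math. {\bf 166} (2021). \label{gl2}
\item I. Biswas and S. Dumitrescu, {\it Holomorphic $G$-structures and foliated Cartan geometries on compact complex manifolds}, arXiv:2107.00902. \label{sur}
\item S. Dumitrescu, {\it Structures g\'eom\'etriques holomorphes sur les vari\'et\'es complexes compactes}, Ann. Sci. \'Ecole Norm. Sup. {\bf 34} (2001), 557--571. \label{dum0}
\item S. Dumitrescu, {\it Homog\'en\'eit\'e locale pour les m\'etriques riemanniennes holomorphes en dimension $3$}, Ann. Inst. Fourier {\bf 57} (2007), 739--773. \label{dum}
\item S. Dumitrescu and A. Zeghib, {\it Global rigidity of holomorphic Riemannian metrics on compact complex $3$-manifolds}, Math. Ann. {\bf 345} (2009), 53--81. \label{dz}
\item E. Ghys, {\it D\'eformations des structures complexes sur les espaces homog\`enes de $\SL(2,\cc)$}, J. Reine Angew. Math. {\bf 468} (1995), 113--138. \label{ghys}
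\item M. Gromov, {\it Rigid transformations groups}, in: G\'eom\'etrie diff\'erentielle, Travaux en Cours {\bf 33}, Hermann (1988), 65--139. \label{gro}
\item M. Inoue, S. Kobayashi and T. Ochiai, {\it Holomorphic affine connections on compact complex surfaces}, J. Fac. Sci. Univ. Tokyo {\bf 27} (1980), 247--264. \label{iko}
\item I. Nakamura, {\it Complex parallelisable manifolds and their small deformations}, J. Differential Geom. {\bf 10} (1975), 85--112. \label{nak}
\item K. Nomizu, {\it On local and global existence of Killing vector fields}, Ann. of Math. {\bf 72} (1960), 105--120. \label{nom}
\item K. Oeljeklaus and M. Toma, {\it Non-K\"ahler compact complex manifolds associated to number fields}, Ann. Inst. Fourier {\bf 55} (2005), 161--171. \label{ot}
\item M. Rosenlicht, {\it A remark on quotient spaces}, An. Acad. Brasil. Ci\^enc. {\bf 35} (1963), 487--489. \label{ros}
\item H.-C. Wang, {\it Complex parallisable manifolds}, Proc. Amer. Math. Soc. {\bf 5} (1954), 771--776. \label{wang}
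\end{enumerate}
\end{small}

\end{document}
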